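\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ID}{{\mathbb D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\fU}{{\mathfrak U}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Lewandowski's radius]{The sharp radius in Lewandowski's majorization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30C80; Secondary 30C45, 30C55}
\keywords{Majorization, subordination, univalent functions, linearly invariant
families, odd univalent functions}

\begin{abstract}
We find the largest disk in which majorization by a univalent function implies
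subordination. Its radius is $0.295597\ldots$, which settles a problem left open by
Lewandowski in 1961. More generally, we obtain the sharp radius for the universal
linearly invariant family of any order $\alpha\le 10$. The formula fails for
$\alpha\ge 20$, and we determine the asymptotic behaviour of the radius as
$\alpha\to\infty$. We also solve the problem for $k$-symmetric univalent functions
for every $k\ge 2$.
\end{abstract}

\maketitle

\section{Preliminaries and Main Results}

Write $\ID_r=\{z:|z|<r\}$ and $\ID=\ID_1$. Throughout, $f$ and $F$ are analytic in
$\ID$, with $F(0)=0$ and $F'(0)=1$, and $\cS$ is the class of those $F$ that are
univalent. We say that $f$ is \emph{majorized} by $F$ in $\ID_r$ if $|f|\le |F|$ there.
We say that $f$ is \emph{subordinate} to $F$ in $\ID_r$, and write $f\prec F$, if
$f=F\circ\omega$ in $\ID_r$ for an analytic $\omega$ with $|\omega(z)|\le |z|$.
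A classical theorem of Biernacki \cite{Bier} says that if $F\in\cS$, $f'(0)\ge0$ and
$f\prec F$ in $\ID$, then $f$ is majorized by $F$ in $\ID_{1/4}$. After an improvement
by Goluzin, the best radius $(3-\sqrt5)/2$ was found by Shah \cite{Shah}. An account of
these results is given in \cite[Chapter 6]{Duren}.

Sharp radii are also known for the corresponding questions about derivatives.
MacGregor \cite{Mac} proved that majorization by $F\in\cS$ passes to the derivatives in
$|z|\le 2-\sqrt3$. Campbell \cite{Cam1,Cam2,Cam3} showed that many theorems of this kind
depend only on the order of $F$ in the sense of Pommerenke \cite{Pom}. His conjecture
on derivatives of subordinate functions was proved by Barnard and Pearce \cite{BP}.

This article concerns the converse of Biernacki's theorem. For a family $\cF$, let
$R(\cF)$ be the largest $r\le1$ such that
\begin{equation}\label{eq:hyp}
|f|\le |F| \ \mbox{ in } \ID, \qquad f'(0)\ge 0
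\end{equation}
implies $f\prec F$ in $\ID_r$ for every $F\in\cF$.

\begin{prob}[Lewandowski \cite{Lew1}]\label{prob1}
Determine $R(\cS)$.
\end{prob}

Lewandowski proved that $0.21<R(\cS)<0.3$. Exact values were then found for the starlike
functions \cite{Lew2} and for some other special classes; see, for instance,
\cite{Lew3,BS}. To our knowledge, the value for the full class $\cS$ has remained
unknown.

We treat the problem for the families $\fU_\alpha$, $\alpha\ge1$, which consist of the
locally univalent $F$ satisfying
\begin{equation}\label{eq:order}
\left|\frac{1-|z|^2}{2}\,\frac{F''(z)}{F'(z)}-\overline z\right|\le\alpha,
\qquad z\in\ID .
\end{equation}
Here $\fU_1$ is the class of convex functions, $\cS\subset\fU_2$, and $\fU_\alpha$
contains
$$
K_\alpha(z)=\frac1{2\alpha}\left[\left(\frac{1+z}{1-z}\right)^{\alpha}-1\right];
$$
see \cite{Pom}. Campbell \cite{Cam1,Cam2} extended Lewandowski's theorem to
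$\fU_\alpha$, again with estimates for the radius rather than its exact value.

The problem amounts to showing that the quotients $F(z_2)/F(z_1)$, $|z_1|=|z_2|=r$, do
not enter the interior of Rogosinski's region for the values of $f/F$. Our point is that
the range of these quotients need not be known. In logarithmic coordinates the boundary
of Rogosinski's region is the graph of a concave function. Two or three linear
inequalities therefore suffice, and each of them is an estimate for the integral of
$zF'/F$ over an arc. The proofs of the following results are given in
Section~\ref{sec2}.

\begin{thm}\label{th1}
For $\alpha\ge1$, let $r_\alpha$ be the unique root in $(0,1)$ of the equation
$$
r(1+r)^\alpha=(1-r)^\alpha .
$$
If $1\le\alpha\le10$, $F\in\fU_\alpha$ and \eqref{eq:hyp} holds, then $f\prec F$ in
$\ID_{r_\alpha}$. The pair $F=K_\alpha$, $f(z)=-zK_\alpha(z)$ shows that $r_\alpha$
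cannot be increased. Thus $R(\fU_\alpha)=r_\alpha$.
\end{thm}

Since $K_2$ is the Koebe function, the case $\alpha=2$ answers Problem~\ref{prob1}.

\begin{cor}\label{cor1}
We have $R(\cS)=r_2=0.295597\ldots$, the real root of
$$
r^3+r^2+3r-1=0 .
$$
An extremal pair is $F(z)=z/(1-z)^2$, $f(z)=-z^2/(1-z)^2$.
\end{cor}

Some restriction on $\alpha$ is necessary in Theorem~\ref{th1}. Indeed,
$r_\alpha\sim(\log\alpha)/(2\alpha)$ as $\alpha\to\infty$, and this is not even the
correct order of magnitude. Let $M_0=2.83\ldots$ be the radius of starlikeness of
$e^\zeta-1$ (see \cite{MM}).

\begin{thm}\label{th2}
If $\alpha\ge20$, then $R(\fU_\alpha)<r_\alpha$. Moreover,
$$
\lim_{\alpha\to\infty}\alpha R(\fU_\alpha)=\frac{M_0}{2}.
$$
\end{thm}

To state the last result, let $\cS_k$ be the class of $k$-symmetric univalent functions
$F(z)=G(z^k)^{1/k}$, $G\in\cS$. Here the radius is governed by the rotation of $F$ and
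not by its growth.

\begin{thm}\label{th3}
For every $k\ge2$, the number $R(\cS_k)$ is the unique root in $(0,1)$ of
\begin{equation}\label{eq:sym}
\log\frac{1+r^k}{1-r^k}+2\arctan r=\frac\pi2 .
\end{equation}
In particular, the radius for odd univalent functions is $R(\cS_2)=0.5348\ldots$.
\end{thm}

Theorems~\ref{th1} and~\ref{th2} leave the following question open.

\begin{prob}\label{prob2}
Find $R(\fU_\alpha)$ for $\alpha>10$, and the largest $\alpha$ for which
$R(\fU_\alpha)=r_\alpha$.
\end{prob}

\section{Proofs of Theorems \ref{th1}, \ref{th2} and \ref{th3}, and Remarks}\label{sec2}

We put $p(z)=zF'(z)/F(z)$. For an arc $I$ of the circle $|z|=r$, define real numbers
$\psi=\psi(I)$ and $u=u(I)$ by
$$
\psi+iu=\int_I p(re^{i\theta})\,d\theta .
$$
The increment of $\log F$ along $I$ is then $-u+i\psi$. Note that
\begin{equation}\label{eq:cone}
|\arg p|\le\beta<\pi/2 \ \mbox{ on } |z|=r
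\quad\Longrightarrow\quad |u|\le\psi\tan\beta .
\end{equation}
We also put $\lambda=\log(1/r)$ and
$$
h(\psi)=\begin{cases}
\arsinh(\sinh\lambda\,\sin\psi), & 0\le\psi\le\pi/2,\\
\lambda, & \psi\ge\pi/2 .
\end{cases}
$$
On $[0,\pi/2]$ the derivative
$h'(\psi)=\sinh\lambda\cos\psi\,(1+\sinh^2\lambda\sin^2\psi)^{-1/2}$ decreases to $0$.
Hence $h$ is concave and nondecreasing on $[0,\infty)$.

We need five lemmas. The first rests on Rogosinski's form of the Schwarz lemma
\cite[Chapter 6]{Duren}, whose use in this problem is standard; see \cite{Lew3,BS}.

\begin{lem}\label{lem1}
Suppose that $p$ is analytic and $\re p>0$ in $|z|\le r$. If $|u(I)|\le h(\psi(I))$ for
every arc $I$ of $|z|=r$, then \eqref{eq:hyp} implies $f\prec F$ in $\ID_r$.
\end{lem}

\begin{proof}
The function $F$ maps $\ID_r$ conformally onto a starlike Jordan domain $\Omega$. Write
$f=\phi F$, where $|\phi|\le1$ and $a=\phi(0)\in[0,1]$. We may assume that $a<1$ and
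$f\not\equiv0$. Fix $z$ with $|z|=r$. By the Schwarz lemma,
$$
w=\phi(z)=\frac{a+\epsilon}{1+a\epsilon}\quad\mbox{with } |\epsilon|\le r .
$$
Suppose that $w\neq0$, and write $w=e^{-v+i\chi}$ with $|\chi|\le\pi$. Then
$$
\frac{|\sin\chi|}{\sinh v}=\frac{2|\im w|}{1-|w|^2}
=\frac{2|\im\epsilon|}{1-|\epsilon|^2}\le\frac1{\sinh\lambda}.
$$
Also, the inequality $|w-a|\le r|1-aw|$ reads
$$
|w|^2-r^2+a^2(1-r^2|w|^2)\le 2a(1-r^2)\re w ,
$$
so that $|w|\le r$ when $\re w\le0$. Together these facts give $v\ge h(|\chi|)$.

Move along the circle from $z$ to the point $z'$ at which $\arg F$ has changed by
$\chi$. The arc traversed has $\psi=|\chi|$, and hence
$$
|F(z')|\ge e^{-h(|\chi|)}|F(z)|\ge|f(z)| .
$$
Thus $f(z)$ lies on the segment $[0,F(z')]\subset\overline\Omega$. So $f$ maps the circle
$|z|=r$ into $\overline\Omega$. The argument principle and the open mapping theorem give
$f(\ID_r)\subset\Omega$, and we may take $\omega=F^{-1}\circ f$.
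\end{proof}

The next lemma is a necessary condition, of a type that goes back to Goluzin and to
Bielecki and Lewandowski \cite{BL}.

\begin{lem}\label{lem2}
If $F\in\cF$ is locally univalent, $r<1$ and $R(\cF)\ge r$, then
$$
|\arg p(z)|\le\frac\pi2-2\arctan r \quad\mbox{for } |z|<r .
$$
\end{lem}

\begin{proof}
Let $|\eta|=1$, $0<a<1$ and $\phi_a(z)=(a+\eta z)/(1+a\eta z)$. By hypothesis,
$\phi_aF=F\circ\omega_a$ in $\ID_r$ with $|\omega_a(z)|\le|z|$. Any limit $\omega$ of
the normal family $\{\omega_a\}$ as $a\to1$ satisfies $F\circ\omega=F$ and $\omega(0)=0$.
Hence $\omega_a(z)\to z$. Since $\phi_a-1=-(1-a)(1-\eta z)/(1+a\eta z)$, it follows that
$$
\lim_{a\to1}\frac{1-\omega_a(z)/z}{1-a}
=\frac{1-\eta z}{1+\eta z}\,\frac{F(z)}{zF'(z)} .
$$
The left side has nonnegative real part. Choosing $\eta z=\pm is$, where $s=|z|<r$, we
obtain $\re\big(e^{\pm2i\arctan s}/p\big)\ge0$ on $|z|=s$. By the minimum principle the
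same holds for $|z|\le s$. Now let $s\to r$.
\end{proof}

The growth estimate in the following lemma is due to Pommerenke \cite{Pom}, who also
studied the starlikeness of functions in $\fU_\alpha$. We include a proof of both parts.

\begin{lem}\label{lem3}
Let $F\in\fU_\alpha$ and $t=2\alpha\artanh r$.
\begin{enumerate}
\item[(a)] If $t<2$, then $|\arg p(z)|\le\arcsin(t/2)$ for $|z|\le r$.
\item[(b)] If $p$ is analytic and $\re p>0$ in $|z|\le r$, then $|u(I)|\le t$ for every
arc $I$ of $|z|=r$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $|\eta|=1$, and put $z=\eta\tanh(s/(2\alpha))$ and $\gamma(s)=F(z)$ for $s\ge0$.
By \eqref{eq:order}, the function
$$
A(s)=\frac{\gamma''(s)}{\gamma'(s)}
=\frac\eta\alpha\left(\frac{1-|z|^2}{2}\,\frac{F''(z)}{F'(z)}-\overline z\right)
$$
satisfies $|A|\le1$.

(a) The function $x=\gamma/\gamma'$ is a positive multiple of $1/p(z)$ for $s>0$, and it
satisfies $x'=1-Ax$, $x(0)=0$. Put
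$$
m(s)=e^{s^2/4}\int_0^s e^{-\sigma^2/4}\,d\sigma,\qquad
\varrho=\frac{sm}{2},\qquad y=x-m .
$$
Then $m'=1+\varrho$ and $y'=-Ax-\varrho$. Suppose that $d=|y|-\varrho>0$ at some point,
and write $y=|y|e^{i\vartheta}$. At this point
$$
|x|\le d+|m+\varrho e^{i\vartheta}|
\le d+m+\varrho\cos\vartheta+\frac{\varrho^2}{2m},
$$
and therefore
$$
|y|'\le|x|-\varrho\cos\vartheta\le d+m\Big(1+\frac{s^2}8\Big).
$$
On the other hand, since $m\le se^{s^2/4}$,
$$
\varrho'-m\Big(1+\frac{s^2}8\Big)=\frac12\Big(s-m\Big(1-\frac{s^2}4\Big)\Big)\ge0 .
$$
Thus $d'\le d$ wherever $d>0$. As $d(0)=0$, we conclude that $d\le0$ throughout. So
$|x-m|\le sm/2$, which gives $|\arg x|\le\arcsin(s/2)$ for $0<s<2$.

(b) From $|A|\le1$ we get $e^{-s}\le(1-|z|^2)|F'(z)|\le e^s$. Let $|z|=r$. Integrate the
upper bound along the radius, and the lower bound along the preimage of the segment
$[0,F(z)]$, which lies in $|z|\le r$ by starlikeness. This yields
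$$
1-e^{-t}\le2\alpha|F(z)|\le e^t-1 .
$$
The quotient of these two bounds is $e^t$.
\end{proof}

These lemmas suffice for Corollary~\ref{cor1}. For $\alpha>2$ we compare $F$ with the
exponential function. Put
$$
q(\zeta)=\frac{\zeta}{1-e^{-\zeta}}
=1+\frac\zeta2+\sum_{j=1}^\infty\frac{B_{2j}}{(2j)!}\,\zeta^{2j},
$$
where $B_{2j}$ are the Bernoulli numbers. Thus $M_0$ is the radius of the largest disk
about $0$ in which $\re q>0$. The next lemma is a differential subordination of the kind
developed by Miller and Mocanu \cite{MM}.

\begin{lem}\label{lem4}
Let $F\in\fU_\alpha$ and suppose that
$$
\frac{2r(\alpha+r)}{1-r^2}\le M<3 .
$$
Then $p(rz)=q(\omega(z))$ in $\ID$, where $\omega$ is analytic and $|\omega(z)|\le M|z|$.
\end{lem}

\begin{proof}
Put $G(z)=F(rz)$. By \eqref{eq:order}, $|G''/G'|\le M$ in $\ID$. The function
$x=G/(zG')$ is analytic in $\ID$ and
\begin{equation}\label{eq:ode}
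x+zx'-1=-x\,\frac{zG''}{G'} .
\end{equation}
The function $Q=1/q$ satisfies $Q+\zeta Q'-1=-\zeta Q$. For $|\zeta|\le3$, its negative
logarithmic derivative $b=-Q'/Q$ satisfies
$$
\Big|b(\zeta)-\frac12\Big|\le\sum_{j=1}^\infty\frac{|B_{2j}|}{(2j)!}\,3^{2j-1}
=\frac13-\frac12\cot\frac32<\frac12 .
$$
So $\re b>0$, and $\log Q$ is univalent in $\ID_3$ by the Noshiro--Warschawski theorem.

Define $\omega$ near $0$ by $\log x=\log Q(\omega)$, $\omega(0)=0$. Let $\ID_\rho$,
$\rho\le1$, be the largest disk to which $\omega$ extends with $|\omega|<M$. Suppose that
$\rho<1$. By the univalence of $\log Q$, the function $\omega$ is analytic in
$|z|\le\rho$, and $\zeta=\omega(z_0)$ has modulus $M$ for some $|z_0|=\rho$. By Jack's
lemma \cite{Jack}, $z_0\omega'(z_0)=n\zeta$ with a real $n\ge1$. Now \eqref{eq:ode} gives
$$
\left|\frac{z_0G''(z_0)}{G'(z_0)}\right|
=\left|\frac{Q(\zeta)+n\zeta Q'(\zeta)-1}{Q(\zeta)}\right|
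=M\,|1+(n-1)b(\zeta)|\ge M .
$$
This is impossible, since the left side is at most $\rho M$. Hence $\rho=1$, and the
Schwarz lemma completes the proof.
\end{proof}

\begin{lem}\label{lem5}
Let $1.48\le M\le2.26$. Then
\begin{equation}\label{eq:beta}
|\arg q(\zeta)|\le\beta(M):=\frac M2\sqrt{1+\frac{M^2}{36}}+\frac{M^4}{2500}
\quad\mbox{for } |\zeta|\le M,
\end{equation}
and
\begin{equation}\label{eq:J}
J(M):=\int_0^{2\pi}\Big(\im q(Me^{i\theta})-\frac12\re q(Me^{i\theta})\Big)^+d\theta
\le1.17M-1.33 .
\end{equation}
\end{lem}

\begin{proof}
We use the fact that $(2\pi)^{2j}|B_{2j}|/(2j)!$ decreases with $j$. For $|\zeta|=M$ it
gives
$$
\Big|\log q(\zeta)-\frac\zeta2+\frac{\zeta^2}{24}\Big|
\le\frac{M^4}{2880\,(1-M^2/(4\pi^2))}\le\frac{M^4}{2500}.
$$
Since $|\sin\theta\,(1-\frac M6\cos\theta)|\le\sqrt{1+M^2/36}$, this proves
\eqref{eq:beta}.

The integrand in \eqref{eq:J} is a subharmonic function of $\zeta$, so $J$ is a convex
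function of $\log M$. We first estimate it at $M=1.48$ and $M=2.26$. In these two cases
$$
\frac{\sqrt5}2\,\Big|q(\zeta)-1-\frac\zeta2-\frac{\zeta^2}{12}\Big|
\le\frac{\sqrt5}2\,\frac{M^4}{720\,(1-M^2/(4\pi^2))}\le\varepsilon,
$$
with $\varepsilon=0.008$ and $\varepsilon=0.047$, respectively. Substitute
$\theta=\eta+\frac\pi2+\arctan\frac12$. Then $\im q-\frac12\re q\le Y(\eta)$, where
\begin{align*}
Y(\eta)&=\varepsilon-\frac12+\frac{\sqrt5M}{4}\cos\eta
-\frac{M^2}{24}(\cos2\eta+2\sin2\eta)\\
&=\cos\eta\,\Big[\frac{\sqrt5M}4-D(\cos\eta+2\sin\eta)\Big]-C,
\end{align*}
with $D=M^2/12$ and $C=\frac12-\varepsilon-M^2/24$. In both cases $5C>D>0$ and $Y(0)>0$.

We claim that $Y$ is positive on a single arc. The square bracket is positive because
$M<3$, so $Y<0$ when $\cos\eta\le0$. For $|\eta|<\pi/2$ and $c=\cos\eta$ we have
$$
\frac{Y}{c}=\frac{\sqrt5M}4-Dc-\frac Cc\pm2D\sqrt{1-c^2},
$$
with the plus sign for $\eta\le0$ and the minus sign for $\eta\ge0$. The first of these
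functions is concave in $c$. The second is increasing in $c$, since $C/c^2>D$ for
$c\le1/\sqrt5$ and $2c>\sqrt{1-c^2}$ for $c>1/\sqrt5$. Both are positive at $c=1$, and
the claim follows.

A primitive of $Y$ is
$$
\Big(\varepsilon-\frac12\Big)\eta+\frac{\sqrt5M}4\sin\eta
-\frac{M^2}{48}\sin2\eta+\frac{M^2}{24}\cos2\eta .
$$
Locating the two sign changes of $Y$ and evaluating this primitive, we find:
$$
\begin{array}{c|c|c|c}
M & \mbox{left zero in} & \mbox{right zero in} & \int Y^+\\ \hline
1.48 & (-1.199,\,-1.198) & (0.571,\,0.572) & <0.385\\
2.26 & (-1.454,\,-1.453) & (0.817,\,0.818) & <1.215
\end{array}
$$
By convexity, $J(M)\le0.385+1.961\log(M/1.48)$ for $1.48\le M\le2.26$. Replacing the
logarithm by its tangent line at $M=1.68$ gives \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $r=r_\alpha$. The equation for $r_\alpha$ says that
\begin{equation}\label{eq:lambda}
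\lambda=\log(1/r)=2\alpha\artanh r .
\end{equation}
So $\lambda$ is the number $t$ of Lemma~\ref{lem3}. It increases with $\alpha$, and its
values at $\alpha=2$ and $\alpha=10$ are $1.2187\ldots$ and $2.207\ldots$. We verify the
hypothesis of Lemma~\ref{lem1} in two cases.

\medskip\noindent
{\bf Case 1: $1\le\alpha\le2$.}
Here $\lambda^2+\pi^2/4<4$. Lemma~\ref{lem3}(a) shows that $|\arg p|\le\beta$ in
$|z|\le r$, where
$$
\tan\beta=\frac{\lambda}{\sqrt{4-\lambda^2}}\le\frac{2\lambda}\pi .
$$
By \eqref{eq:cone}, Lemma~\ref{lem3}(b) and the concavity of $h$,
$$
|u|\le\min\Big\{\frac{2\lambda}\pi\,\psi,\ \lambda\Big\}\le h(\psi).
$$

\medskip\noindent
{\bf Case 2: $2<\alpha\le10$.}
Now $1.218\le\lambda\le2.208$. A comparison of Taylor coefficients shows that
$r\le(1-r^2/3)\artanh r$. Together with \eqref{eq:lambda}, this gives
$$
\frac{2r(\alpha+r)}{1-r^2}\le\lambda+\frac{2\lambda+6}{3(e^{2\lambda}-1)}
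\le M:=0.771\lambda+0.55 .
$$
The last inequality holds because the middle expression is convex in $\lambda$, and is
less than $1.488$ and $2.251$ at the two endpoints. Since $1.48\le M\le2.26$,
Lemmas~\ref{lem4} and~\ref{lem5} apply.

The function $\tan\beta(M)$ is also convex in $\lambda$, and is less than $0.97$ and
$2.68$ at the two endpoints. Hence $\tan\beta(M)\le1.5\lambda-0.6$. In particular
$\re p>0$ in $|z|\le r$, and \eqref{eq:cone} yields
\begin{equation}\label{eq:line1}
|u|\le(1.5\lambda-0.6)\,\psi .
\end{equation}

Next we apply Littlewood's subordination theorem \cite[Chapter 6]{Duren} to the
subharmonic functions $(\pm\im q-\frac12\re q)^+$. They have the same circular means,
since $q$ has real coefficients. We obtain
\begin{equation}\label{eq:line2}
|u|\le\frac\psi2+J(M)\le\frac\psi2+0.9\lambda-0.68 .
\end{equation}

Finally, $h(0.6)=\arsinh(\sinh\lambda\,\sin0.6)$ is a convex function of $\lambda$. At
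$\lambda=1.77$ its value is $1.253\ldots$ and its derivative is $0.900\ldots$. Therefore
$$
h(0.6)\ge0.9\lambda-0.36\quad\mbox{for } 1.218\le\lambda\le2.208 .
$$
It follows that the right side of \eqref{eq:line1} is at most $h(\psi)$ at $\psi=0$ and
at $\psi=0.6$. The right side of \eqref{eq:line2} is at most $h(\psi)$ at $\psi=0.6$,
and also at $\psi=\pi/2$, where it is less than $0.9\lambda+0.11<\lambda$. Since $h$ is
concave, $|u|\le h(\psi)$ for $0\le\psi\le\pi/2$. For $\psi\ge\pi/2$ the same inequality
is Lemma~\ref{lem3}(b).

\medskip
In both cases Lemma~\ref{lem1} gives $f\prec F$ in $\ID_{r_\alpha}$.

It remains to prove sharpness, for which we use the classical example. Suppose that
$-zK_\alpha=K_\alpha\circ\omega$ in $\ID_\rho$, with $|\omega(z)|\le|z|$. Then $\omega$
has real Taylor coefficients. Since $K_\alpha$ increases on $(-1,1)$, for $0<s<\rho$ we
have
$$
sK_\alpha(s)=-K_\alpha(\omega(s))\le-K_\alpha(-s)
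=\Big(\frac{1-s}{1+s}\Big)^\alpha K_\alpha(s).
$$
Thus $s\le r_\alpha$, and so $\rho\le r_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
For $F=K_\alpha$ and $z=\tanh(\zeta/(2\alpha))$ we have
\begin{equation}\label{eq:pK}
p(z)=q(\zeta)\,\frac{\sinh(\zeta/\alpha)}{\zeta/\alpha}.
\end{equation}
Let $\alpha\ge20$ and $\lambda=\log(1/r_\alpha)$. Then $\lambda>2.69$ by
\eqref{eq:lambda}. If $|\zeta|\le2.86$, the last factor in \eqref{eq:pK} has argument at
most $0.0035$ in absolute value. Also $|z|\le\tan(|\zeta|/(2\alpha))$, whence
$2\alpha\artanh|z|\le1.004|\zeta|$. So $|z|<r_\alpha$ whenever $1.004|\zeta|<\lambda$.

If $\lambda\le2.87$, take $\zeta=-0.9+2.51i$. Then $|\zeta|<2.667$ and
$\arg q(\zeta)=1.462\ldots$. Hence $|z|<r_\alpha$ and
$$
\arg p(z)>1.458>\frac\pi2-2\arctan e^{-2.87}\ge\frac\pi2-2\arctan r_\alpha .
$$
If $\lambda>2.87$, take $\zeta=-1+2.67i$. Then $|\zeta|<2.852$ and
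$\arg q(\zeta)=1.582\ldots$, so that $|z|<r_\alpha$ and $\re p(z)<0$. In either case
Lemma~\ref{lem2} shows that $R(\fU_\alpha)<r_\alpha$.

We turn to the limit. There are points $\zeta$ with $\re q(\zeta)<0$ and with $|\zeta|$
arbitrarily close to $M_0$. For such a $\zeta$, formula \eqref{eq:pK} gives
$\re p(z)<0$ when $\alpha$ is large. Lemma~\ref{lem2} then yields
$\limsup 2\alpha R(\fU_\alpha)\le M_0$.

Conversely, fix $0<M<M_0$ and define $r=r(\alpha)$ by $2r(\alpha+r)/(1-r^2)=M$, so that
$2\alpha r\to M$. Let $T=\max_{|\zeta|\le M}\tan|\arg q(\zeta)|$, which is finite and
does not depend on $\alpha$. Note that $2\alpha\artanh r\le M$. By Lemma~\ref{lem4},
\eqref{eq:cone} and Lemma~\ref{lem3}(b), every $F\in\fU_\alpha$ satisfies
$$
|u|\le\min\{T\psi,\ M\}.
$$
Since $r\to0$, we have $h(M/T)\ge M$ for all large $\alpha$. The concavity of $h$ then
gives $|u|\le h(\psi)$, and $R(\fU_\alpha)\ge r$ by Lemma~\ref{lem1}. Letting
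$M\to M_0$, we get $\liminf2\alpha R(\fU_\alpha)\ge M_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $r$ be the root of \eqref{eq:sym} and put $\beta=\log\frac{1+r^k}{1-r^k}$. Then
$\beta<\pi/2$ and
$$
\tan\beta=\frac{1-r^2}{2r}=\sinh\lambda .
$$
Let $F(z)=G(z^k)^{1/k}$ with $G\in\cS$, and let $g(\zeta)=\sqrt{G(\zeta^2)}$ be the
associated odd univalent function. Write
$$
\log\frac{1/g(a)-1/g(b)}{1/a-1/b}=-\sum_{m,n\ge1}\gamma_{mn}a^mb^n .
$$
The Grunsky inequalities \cite[Chapter 4]{Duren} state that
$$
\Big|\sum\gamma_{mn}x_my_n\Big|^2\le\sum\frac{|x_m|^2}m\,\sum\frac{|y_n|^2}n .
$$
Since $g$ is odd, $\gamma_{mn}=0$ when $m+n$ is odd. Replacing $b$ by $-b$ and
subtracting, we obtain Goluzin's inequality
\begin{equation}\label{eq:gol}
\left|\log\frac{(g(a)-g(b))(a+b)}{(g(a)+g(b))(a-b)}\right|
=2\,\Big|\sum_{m,n\ {\rm odd}}\gamma_{mn}a^mb^n\Big|\le\beta
\end{equation}
for $|a|,|b|\le r^{k/2}$. Put $\kappa=k/2\ge1$. With $\zeta=z^\kappa$ we have
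$p(z)=\zeta g'(\zeta)/g(\zeta)$. Letting $b\to a$ in \eqref{eq:gol} therefore shows that
$|\arg p|\le\beta$ in $|z|\le r$.

Let $I$ be an arc of $|z|=r$. Let $b$ and $a$ be the values of a continuous branch of
$z^\kappa$ at its initial and terminal points. Then $g(a)/g(b)=e^{\kappa(-u+i\psi)}$.
If $a=\pm b$, then $u=0$. Otherwise $(a+b)/(a-b)$ is purely imaginary and nonzero, while
$$
\frac{g(a)-g(b)}{g(a)+g(b)}
=\frac{-\sinh\kappa u+i\sin\kappa\psi}{\cosh\kappa u+\cos\kappa\psi}.
$$
The imaginary part of the logarithm in \eqref{eq:gol} now gives
$$
\kappa\sinh|u|\le\sinh\kappa|u|\le\tan\beta\,|\sin\kappa\psi|
=\sinh\lambda\,|\sin\kappa\psi| .
$$
We have $|\sin\kappa\psi|\le\kappa\sin\psi$ for $0\le\psi\le\pi/2$, and
$|\sin\kappa\psi|\le\kappa$ for all $\psi$. Hence $|u|\le h(\psi)$, and
$R(\cS_k)\ge r$ by Lemma~\ref{lem1}.

For sharpness, recall that Grunsky's bound
\begin{equation}\label{eq:gr}
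\left|\arg\frac{\zeta G'(\zeta)}{G(\zeta)}\right|\le\log\frac{1+|\zeta|}{1-|\zeta|},
\qquad G\in\cS,
\end{equation}
is attained for every $\zeta\in\ID$; see \cite[Chapter 3]{Duren}. So, for $s$ slightly
larger than $r$, some $F\in\cS_k$ satisfies
$$
|\arg p(s)|=\log\frac{1+s^k}{1-s^k}>\frac\pi2-2\arctan s .
$$
By Lemma~\ref{lem2}, $R(\cS_k)\le s$. Letting $s\to r$ finishes the proof.
\end{proof}

\begin{remark}
Corollary~\ref{cor1} can be obtained from Lemma~\ref{lem1} and classical estimates
alone. Let $F\in\cS$ and $r=r_2$. The growth theorem gives $|u|\le\lambda$, and
\eqref{eq:gr} gives $|\arg p|\le\lambda/2$. Since $\lambda<\pi/2$, we have
$\tan(\lambda/2)\le2\lambda/\pi$. The argument of Case~1 then applies without change.
\end{remark}

\begin{remark}
For $1\le\alpha\le10$, Theorem~\ref{th1} gives $R(\cF)=r_\alpha$ for every family with
$K_\alpha\in\cF\subset\fU_\alpha$. This covers the close-to-convex functions, with
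$\alpha=2$. It also covers the functions of boundary rotation at most $2\pi\alpha$, which
need not be univalent when $\alpha>2$.
\end{remark}

\end{document}
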